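# Down-step statistics in generalized Dyck paths: exact laws for all boundaries and uniform asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski, Hackl and Selkirk found a recurrence for the total number of down-steps between consecutive up-steps of $k_t$-Dyck paths with $t\le k$. They left open the case $t>k$ and the limit distribution. We prove a product identity for the whole distribution, valid between any two boundaries. It gives the exact law for all $k,t,n$ and every position $r$. We then prove an asymptotic formula, with an explicit correction to the geometric law, that is uniform in $n$, $t$ and $r$, and we determine all limit laws.

## 1. Introduction

A *$k_t$-Dyck path* has steps $\mathsf U=(1,k)$ and $\mathsf D=(1,-1)$, starts and ends at height $0$, and never goes below height $-t$. Write a path with $n\ge1$ up-steps as
$$\mathsf D^{x_0}\mathsf U\mathsf D^{x_1}\mathsf U\cdots\mathsf U\mathsf D^{x_n}.$$
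Let $s_{n,t,r}$ be the sum of $x_r$ over all such paths, and let $X_{n,t,r}$ be the value of $x_r$ in a uniformly random one. Put
$$C_{m,i}=[x^m]\,y^{i+1}=\frac{i+1}{(k+1)m+i+1}\binom{(k+1)m+i+1}{m},\qquad y=1+xy^{k+1}.$$

### Previous results

The main theorem of Asinowski, Hackl and Selkirk [1] states that, for $0\le t\le k$,
$$s_{n,t,0}=\sum_{j=0}^{t-1}C_{n,j},\qquad s_{n,t,r}=s_{n,t,r-1}+C_{r,t}\Big(\sum_{j=0}^{k-1}C_{n-r,j}-t\,[r=n]\Big).\tag{1}$$
In the same range of $t$, they find explicit bivariate generating functions for $r=0,1$, the limiting mean when $r$ or $n-r$ is fixed, and the limiting variance for $r\in\{0,1,n\}$. For $r\sim\beta n$ they show that the mean divided by $k$ tends to $1$ when $n\to\infty$ and then $k\to\infty$. They list the case $t>k$ and the limit distribution as open.

Deng and Mansour [5] found the law of the last run for $t=0$, and Prodinger [13] treated it for $t=0,1$. Prodinger [14] also rederived the means for $t=0$ from the heights of peaks and valleys.

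The paths themselves have been counted for all $t$; see [12] and [8]. Let $W_m(i,j)$ be the number of paths from height $i$ to height $j$ with $m$ up-steps that never go below $0$. It vanishes unless $i\ge0$ and $0\le j\le i+km$. In that case
$$W_m(i,j)=\sum_{0\le l\le\min(m,\,j/(k+1))}(-1)^l\binom{j-kl}{l}C_{m-l,i}.\tag{2}$$
There are $W_n(t,t)$ $k_t$-Dyck paths with $n$ up-steps.

### New exact results

Encode a word with $n$ letters $\mathsf U$ and $M\ge1$ letters $\mathsf D$ by $p_r=x_0+\dots+x_{r-1}$, so that $0=p_0\le\dots\le p_{n+1}=M$. Given weakly increasing integer sequences $0\le a_r\le b_r$, let $\mathcal P$ be the set of words with $a_r\le p_r\le b_r$ for $1\le r\le n$. We assume $\mathcal P\neq\emptyset$. This covers lattice paths in any skew shape. The $k_t$-Dyck paths are the case
$$M=kn,\qquad a_r=0,\qquad b_r=t+k(r-1).$$

Let $A_r(h)$ count the prefixes $(p_0,\dots,p_r)$ with $p_r=h$, and let $B_r(h)$ count the suffixes $(p_r,\dots,p_{n+1})$ with $p_r=h$. Each is subject only to the constraints on its own entries. Put $F_r(u)=\sum_{\mathcal P}u^{x_r}$.

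**Theorem 1 (exchange identity).** For $1\le r\le n$,
$$\begin{aligned}F_r(u)-F_{r-1}(u)={}&\Big(\sum_hA_r(h)u^{b_r-h}\Big)\Big(\sum_{h>b_r}B_{r+1}(h)(u^{h-b_r}-1)\Big)\\&-\Big(\sum_{h<a_r}A_{r-1}(h)(u^{a_r-h}-1)\Big)\Big(\sum_hB_r(h)u^{h-a_r}\Big).\end{aligned}$$

**Theorem 2 (exact law).** For all $k,n,d\ge1$, $t\ge0$ and $0\le r\le n$, the number of $k_t$-Dyck paths with $x_r\ge d$ is
$$N_r(d)=W_n(t-d,t)+\sum_{m=1}^r\sum_{j=0}^{k-1}W_{m-1}(t,d-k+j)\,W_{n-m}(j,t).\tag{3}$$
In particular,
$$s_{n,t,0}=\sum_{j=0}^{t-1}W_n(j,t),\qquad s_{n,t,r}=s_{n,t,r-1}+C_{r,t}\sum_{j=0}^{k-1}W_{n-r}(j,t)\quad(r\ge1).\tag{4}$$

For $t\le k$ only $l=0$ occurs in (2) with endpoint $t$, and (4) reduces to (1).

### New asymptotic results

Implied constants, and the positive constants denoted by $c$, depend only on $k$. Put
$$q=\frac k{k+1},\quad \sigma^2=k(k+1),\quad T=t+1,\quad \tau=\frac T{\sigma\sqrt n},\quad r^*=\min(r,n-r),$$
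$$\theta_r=\frac1T\cdot\frac{2\tau^2}{e^{2\tau^2}-1}\,\operatorname{erf}\!\Big(\frac{\tau(2r-n)}{\sqrt{2r(n-r)}}\Big),\qquad \varepsilon_r=\frac1n+\frac{T}{(T^2+r^*)^{3/2}}.$$
The error function is read as $-1$ at $r=0$ and as $1$ at $r=n$. Let $G$ be geometric with $\mathbb P(G\ge d)=q^d$.

**Theorem 3 (uniform asymptotics).** Uniformly in $n,d\ge1$, $t\ge0$ and $0\le r\le n$,
$$\mathbb P(X_{n,t,r}\ge d)=q^d\big(1+d\,\theta_r+O(d^6\varepsilon_r)\big).\tag{5}$$
Consequently,
$$\begin{aligned}\mathbb EX_{n,t,r}&=k+\sigma^2\theta_r+O(\varepsilon_r),\\ \operatorname{Var}X_{n,t,r}&=\sigma^2+(2k+1)\sigma^2\theta_r-\sigma^4\theta_r^2+O(\varepsilon_r),\\ d_{\rm TV}(X_{n,t,r},G)&=kq^k|\theta_r|+O(\varepsilon_r).\end{aligned}$$

For example, if $t=o(\sqrt n)$ and $r/n\to\beta\in(0,1)$, then
$$\sqrt n\,(\mathbb EX_{n,t,r}-k)\to\sqrt{\frac{2k(k+1)}\pi}\cdot\frac{2\beta-1}{\sqrt{\beta(1-\beta)}}.$$
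The theorem also describes the transition at $t\asymp\sqrt n$. The term $1/n$ in the error is necessary, since the mean is exactly $kn/(n+1)$ when $t\ge kn$.

To state the limit laws, put
$$\rho=(1-q)q^k,\qquad w_m(i,j)=\rho^mq^{i-j}W_m(i,j),\qquad V_j=[z^j]\frac1{q-z+(1-q)z^{k+1}}.$$

**Theorem 4 (all limit laws).** Let $n\to\infty$.

(a) For fixed $t,r\ge0$, the variables $X_{n,t,r}$ and $X_{n,t,n-r}$ converge in distribution and with all moments. For $d\ge1$,
$$\mathbb P(X_{n,t,r}\ge d)\to\frac{q^d}{T}\Big((T-d)_++(1-q)\sum_{m=0}^{r-1}\sum_{j=0}^{k-1}(j+1)\,w_m(t,d-k+j)\Big),$$
$$\mathbb P(X_{n,t,n-r}\ge d)\to\frac{q^d}{V_t}\Big(V_{t+d}-(1-q)\sum_{m=0}^{r-1}\sum_{j=0}^{k-1}V_{d-k+j}\,w_m(j,t)\Big).$$

(b) If $t$ and $r$ depend on $n$, then $X_{n,t,r}\to G$ in distribution if and only if $t+r^*\to\infty$. Any fixed number of distinct runs satisfying this condition are asymptotically independent.

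Several of these features persist for an arbitrary single boundary.

**Theorem 5.** Let $a_r=0$ for all $r$, and let $X=(X_0,\dots,X_n)$ be the run lengths of a uniform element of $\mathcal P$. For $\mathbf d\in\mathbb Z_{\ge0}^{n+1}$ write $|\mathbf d|=\sum d_i$.

(a) If $\mathbf d$ is supported on $[r,r']$, then
$$\mathbb P(X_r\ge|\mathbf d|)\le\mathbb P(X\ge\mathbf d)\le\mathbb P(X_{r'}\ge|\mathbf d|).$$
In particular, the runs increase stochastically.

(b) $\mathbb P(X\ge\mathbf d+\mathbf d')\le\mathbb P(X\ge\mathbf d)\,\mathbb P(X\ge\mathbf d')$. In particular, distinct runs have nonpositive covariance.

(c) Most runs are nearly geometric. With $\pi_r=\mathbb P(X_r\ge1)$ and $d\ge1$,
$$\frac1{n+1}\sum_{r=0}^n\big|\mathbb P(X_r\ge d)-\pi_r^d\big|\le d\sqrt{\frac2{n+1}}.$$

## 2. The exact formulas

**Proof of Theorem 1.** Fix an admissible prefix ending in $p_{r-1}=\alpha$ and an admissible suffix starting with $p_{r+1}=\gamma\ge\alpha$. Then $p=p_r$ ranges over the nonempty interval $[p^-,p^+]$, where $p^-=\max(\alpha,a_r)$ and $p^+=\min(\gamma,b_r)$.

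Reflecting this interval gives $\sum_pu^{p^+-p}=\sum_pu^{p-p^-}$. Hence these paths contribute
$$\sum_p(u^{\gamma-p}-u^{p-\alpha})=(u^{\gamma-p^+}-1)\sum_pu^{p^+-p}-(u^{p^--\alpha}-1)\sum_pu^{p-p^-}$$
to $F_r-F_{r-1}$.

The first term vanishes unless $\gamma>b_r$. In that case $p^+=b_r$, and the condition $p_r\le p_{r+1}$ is automatic. So $(p_0,\dots,p_r)$ and $(p_{r+1},\dots,p_{n+1})$ vary independently, and summing gives the first product.

The second term vanishes unless $\alpha<a_r$. In that case $p^-=a_r$ and $p_{r-1}\le p_r$ is automatic, which gives the second product. ∎

The identity is a discrete relative of Zambotti's integration by parts formula [15], whose boundary term also splits a path into two independent pieces.

**Proof of Theorem 2.** Raise all paths by $t$. Deleting the first $d$ down-steps gives $N_0(d)=W_n(t-d,t)$.

After $r$ up-steps and $b_r+l$ down-steps, the height is $k-l$. Therefore
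$$A_r(b_r-h)=W_{r-1}(t,h),\qquad \sum_{h\ge b_r+l}B_{r+1}(h)=W_{n-r}(k-l,t)\quad(l\ge1).$$
The second product in Theorem 1 vanishes. Divide the identity by $u-1$ and use
$$\frac{F_r(u)-F_r(1)}{u-1}=\sum_{d\ge1}N_r(d)u^{d-1}.$$
This gives
$$N_r(d)-N_{r-1}(d)=\sum_{l=1}^kW_{r-1}(t,d-l)\,W_{n-r}(k-l,t),$$
which proves (3). Summing over $d$ proves (4), because $\sum_hW_{r-1}(t,h)=W_r(t,0)=C_{r,t}$. ∎

For later use we recall the derivation of (2), as in [12, 13]. Put $G_{ij}=\sum_mW_m(i,j)x^m$. First-passage decomposition gives $G_{i0}=y^{i+1}$. Removing the last step gives $G_{ij}=[i=j]+G_{i,j+1}+xG_{i,j-k}$. Hence
$$\sum_{j\ge0}G_{ij}v^j=\frac{y^{i+1}-v^{i+1}}{1-v+xv^{k+1}}.\tag{6}$$
The term $v^{i+1}$ does not contribute to the coefficient of $x^mv^j$ when $j\le i+km$, and (2) follows.

## 3. Proof of Theorem 5

Deleting $d_i$ down-steps from run $i$ identifies the event $\{X\ge\mathbf d\}$ with the set $\mathcal P(\mathbf d)$ of sequences satisfying
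$$0=p_0\le\dots\le p_{n+1}=M-|\mathbf d|,\qquad p_i\le b_i-\sum_{j<i}d_j\quad(1\le i\le n).$$

(a) Moving a unit of $\mathbf d$ to a later position relaxes these constraints.

(b) Daykin's inequality [4] states that $|\mathcal A||\mathcal B|\le|\mathcal A\wedge\mathcal B||\mathcal A\vee\mathcal B|$ for finite subsets of a distributive lattice. Here $\mathcal A\wedge\mathcal B$ and $\mathcal A\vee\mathcal B$ are the sets of pairwise meets and joins. See [11] for related uses of lattice inequalities to prove log-concavity.

Let $\mathbf e_r$ denote a unit vector and $\mathbf 1$ the all-ones vector. Take $r\le r'$, $p\in\mathcal P(\mathbf d)$ and $p'\in\mathcal P(\mathbf d+\mathbf e_r+\mathbf e_{r'})$. Checking the constraints coordinatewise gives
$$\min(p,p'+\mathbf 1)\in\mathcal P(\mathbf d+\mathbf e_{r'}),\qquad \max(p,p'+\mathbf 1)\in\mathbf 1+\mathcal P(\mathbf d+\mathbf e_r).$$
Daykin's inequality in $\mathbb Z^{n+2}$ now yields
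$$|\mathcal P(\mathbf d)|\,|\mathcal P(\mathbf d+\mathbf e_r+\mathbf e_{r'})|\le|\mathcal P(\mathbf d+\mathbf e_r)|\,|\mathcal P(\mathbf d+\mathbf e_{r'})|.$$
So each ratio $|\mathcal P(\mathbf d+\mathbf e_r)|/|\mathcal P(\mathbf d)|$ is nonincreasing in $\mathbf d$ wherever it is defined. Multiplying such ratios proves the inequality. Summing it over $\mathbf d=i\mathbf e_r$ and $\mathbf d'=j\mathbf e_{r'}$, with $i,j\ge1$ and $r\ne r'$, gives the covariance statement.

(c) By (b), $\mathbb P(X_r\ge d)\le\pi_r^d$. For a lower bound we use the sampling argument behind the finite de Finetti theorem [6].

Set $X_i=0$ and $\pi_i=0$ for $i<0$, and let $Y=\frac1l\sum_{i=r-l+1}^r[X_i\ge1]$. By (a) and Jensen's inequality, $\mathbb EY^d\ge\pi_{r-l+1}^d$.

Now expand $Y^d$ as an average over $d$-tuples of indices. By (a), a tuple of distinct indices has expectation at most $\mathbb P(X_r\ge d)$. The other tuples form a proportion at most $d^2/(2l)$. Thus
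$$0\le\pi_r^d-\mathbb P(X_r\ge d)\le\pi_r^d-\pi_{r-l+1}^d+\frac{d^2}{2l}.$$
The sum over $r$ is at most $l-1+(n+1)d^2/(2l)$. Take $l=\lceil d\sqrt{(n+1)/2}\,\rceil$. ∎

## 4. A uniform estimate for the killed walk

Consider the centred walk with steps $-1$ and $+k$, of probabilities $q$ and $1-q$. Then $w_m(i,j)$ is the probability that, started at $i$, it visits $j$ with exactly $m$ up-steps made, before reaching $-1$. In particular $w_m(i,j)\le1$.

Local limit theorems for killed walks are known in great generality [3, 7, 10]. We need specific error terms, which we prove by the contour method of Flajolet and Odlyzko [9]. Define
$$K_m(I,J)=\frac{\sigma}{2\sqrt{2\pi m}}\Big(e^{-(I-J)^2/(2\sigma^2m)}-e^{-(I+J)^2/(2\sigma^2m)}\Big).$$

**Lemma 6.** Let $m\ge1$ and $i,j\ge0$. Put $I=i+1$, $J=j+1$, $\ell=\min(I,J)$ and $L=\max(I,J)$. Then $V_j\asymp J$, and
$$w_m(i,j)-\frac{V_j}JK_m(I,J)\ll\min\Big\{\frac{\ell L^2}{m^{5/2}},\ \frac{\ell}{Lm}e^{-c(L-\ell)/\sqrt m}\Big\},\tag{7}$$
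$$w_m(i+1,j)-2w_m(i,j)+w_m(i-1,j)\ll\frac{\min(J,\sqrt m)}{m^2}.\tag{8}$$

**Proof.** Put $g_{ij}=\sum_mw_m(i,j)e^{-ms}$ and $\gamma_a=g_{0a}$. By (6),
$$\sum_jg_{ij}z^j=\frac{z_0^I-z^I}{P_s(z)},\qquad P_s(z)=q-z+(1-q)e^{-s}z^{k+1},\tag{9}$$
where $z_0=q\,y(\rho e^{-s})$ is a root of $P_s$. Factoring out $z_0-z$ gives
$$g_{ij}=\sum_{h=0}^{\ell-1}z_0^{i-h}\gamma_{j-h}.\tag{10}$$

*Step 1: continuation.* The equation $P_s(e^\zeta)=0$ is equivalent to
$$e^s=\lambda(\zeta):=\frac{(1-q)e^{k\zeta}}{1-qe^{-\zeta}}.$$
We have $\log\lambda(\zeta)=\sigma^2\zeta^2/2+O(\zeta^3)$, and $|\lambda(\mathrm i\varphi)|<1$ for $0<|\varphi|\le\pi$. Hence, for all small $\nu>0$, $P_s$ has no root on the unit circle when $s$ lies in the connected set
$$\Omega=\{s\ne0:\ \operatorname{Re}s\ge-\nu,\ |\operatorname{Im}s|\le\pi,\ |\arg s|\le3\pi/4\}.$$

For large real $s$, the only root in the unit disc is $z_0$. So there is exactly one such root throughout $\Omega$. Thus $z_0$ and $g_{ij}$ continue analytically to $\Omega$ as functions of $e^{-s}$. On a fixed compact subset of $\Omega$ we have $|z_0|\le e^{-c}$, and Cauchy's estimate gives $\gamma_a\ll e^{-ca}$. By (10), $g_{ij}\ll e^{-c(L-\ell)}$ there.

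*Step 2: behaviour near $s=0$.* Write $s=\sigma^2\omega^2/2$, with $|\arg\omega|\le3\pi/8$ on $\Omega$. The two roots near $1$ are analytic in $\omega$ on a small disc $|\omega|\le\delta$, and
$$z_0=e^{-\omega+O(\omega^2)},\qquad z_1=e^{\omega+O(\omega^2)}.$$
Moreover,
$$P_0(z)=(1-q)(1-z)^2\sum_{a=0}^{k-1}(k-a)z^a.\tag{11}$$
The last factor has positive, strictly decreasing coefficients. By the Eneström–Kakeya theorem it has no zero in $|z|\le1$. Separating the pole of $(z_0-z)/P_s(z)$ at $z_1$ therefore gives
$$\gamma_a=\alpha(\omega)z_1^{-a}+R_a(\omega),\qquad \alpha(0)=2/k.\tag{12}$$
Here $\alpha$ and $R_a$ are analytic on $|\omega|\le\delta$, and $R_a,R_a',R_a''\ll e^{-ca}$, after decreasing $\delta$ if necessary.

In particular $\gamma_a(0)=2/k+O(e^{-ca})$. Also $\gamma_a(0)=\sum_mw_m(0,a)>0$ by monotone convergence. Since $V_j=\sum_{a\le j}\gamma_a(0)$, the number $\kappa=V_j/J$ satisfies
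$$\kappa\asymp1,\qquad \gamma_a(0)-\kappa\ll e^{-ca}+1/J.\tag{13}$$

The coefficients of $1/P_s(z)$ are even in $\omega$, so (9) gives
$$\partial_\omega g_{ij}\big|_{\omega=0}=-IV_j.\tag{14}$$

*Step 3: comparison with the Gaussian kernel.* The Laplace transform of $m\mapsto K_m(I,J)$ is
$$\mathcal G=\frac{e^{-(L-\ell)\omega}-e^{-(L+\ell)\omega}}{2\omega}=\int_0^\ell e^{-(I+J-2u)\omega}\,du.$$
Put $\mathcal E=g_{ij}-\kappa\mathcal G$, and let
$$\mathcal R=\{|\omega|\le\delta,\ |\arg\omega|\le3\pi/8\}\cup\{|\omega|\le\delta/L\}.$$
For $\omega\in\mathcal R$ and $0\le a\le2L$, we have $e^{-a\omega}\ll e^{-ca|\omega|}$. If $\delta$ is small enough, Step 2 also gives
$$z_0^a=e^{-a\omega}+O(|\omega|e^{-ca|\omega|}),\qquad \gamma_a=\gamma_a(0)e^{-a\omega}+O(|\omega|e^{-ca|\omega|}).$$
Insert these into (10), and split the integral for $\mathcal G$ into unit intervals. The numbers $i+j-2h$ run through $L-\ell,L-\ell+2,\dots,L+\ell-2$. Hence
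$$\mathcal E=\sum_{h=0}^{\ell-1}(\gamma_{j-h}(0)-\kappa)e^{-(i+j-2h)\omega}+O\big(\min(1,\ell|\omega|)\,e^{-c(L-\ell)|\omega|}\big).$$

We bound the sum in two cases.

- If $j\le i$, its coefficients add up to $0$, and by (13) their absolute values add up to $O(1)$. Subtracting $e^{-(L-\ell)\omega}$ from each exponential shows that the sum is absorbed by the error term.
- If $j>i$, their absolute values add up to $O(e^{-c(L-\ell)}+\ell/L)$. This is $O(\ell/L)$, because $1+L-\ell\ge L/\ell$.

If $\ell\ge L/2$, then $\min(1,\ell|\omega|)\ll\ell/L$. If $\ell<L/2$, then $\ell|\omega|e^{-c(L-\ell)|\omega|/2}\ll\ell/L$. In all cases,
$$\mathcal E\ll\frac\ell L\,e^{-c(L-\ell)|\omega|}\qquad(\omega\in\mathcal R).\tag{15}$$

Since $\mathcal G'(0)=-IJ$, (14) gives $\mathcal E'(0)=0$. Cauchy's estimates on $|\omega|\le\delta/L$ now give, for $|\omega|\le\delta/(2L)$,
$$\mathcal E=\mathcal E_0+\mathcal E_2\omega^2+O(\ell L^2|\omega|^3),\qquad \mathcal E_0\ll\ell/L,\quad \mathcal E_2\ll\ell L.\tag{16}$$
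On the rest of $\mathcal R$, each term in (16) is $O(\ell L^2|\omega|^3)$ by (15). So (16) holds throughout $\mathcal R$.

*Step 4: inversion.* Let $\Gamma$ consist of the arc $|s|=\nu/m$, $|\arg s|\le3\pi/4$, and the two rays $\arg s=\pm3\pi/4$ from this arc to the line $\operatorname{Re}s=-\nu$. Choose $\nu$ small enough that $|\omega|\le\delta$ on $\Gamma$. In
$$w_m(i,j)=\frac1{2\pi\mathrm i}\int_{1-\mathrm i\pi}^{1+\mathrm i\pi}g_{ij}e^{ms}\,ds,$$
move the contour to $\Gamma$ and two vertical segments on $\operatorname{Re}s=-\nu$. The horizontal pieces cancel by periodicity.

Laplace inversion expresses $K_m(I,J)$ as the corresponding integral of $\mathcal G$ over $\Gamma$ with its rays extended to infinity. The vertical segments and the extensions contribute $O(e^{-cm-c(L-\ell)})$, which is within both bounds in (7). It remains to estimate $\int_\Gamma\mathcal Ee^{ms}ds$.

On $\Gamma$ we have $|\omega|\gg m^{-1/2}$. Also,
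$$\int_\Gamma|\omega|^p|e^{ms}|\,|ds|\ll m^{-1-p/2}\quad(0\le p\le3),\qquad \int_\Gamma s^pe^{ms}\,ds\ll e^{-cm}\quad(p=0,1).\tag{17}$$
Thus (16) gives the first bound in (7), and (15) gives the second.

*Step 5: second differences.* By (10), $g_{ij}=z_0g_{i-1,j}+\gamma_{j-i}$, where terms with a negative index are zero. With $a=j-i$, this gives
$$g_{i+1,j}-2g_{ij}+g_{i-1,j}=(1-z_0)^2g_{i-1,j}+\gamma_{a-1}+(z_0-2)\gamma_a.$$
In the sector $|\omega|\le\delta$, $|\arg\omega|\le3\pi/8$, formula (10) gives $g_{i-1,j}\ll\min(J,1/|\omega|)$. For $a\ge1$, the last two terms equal
$$\alpha z_1^{-a}(z_0+z_1-2)+R_{a-1}+(z_0-2)R_a,$$
and $z_0+z_1-2=O(\omega^2)$. For $a\le0$, they are analytic and bounded on $|\omega|\le\delta$.

So in the sector the second difference is
$$c_0+c_1\omega+O\big(\min(J|\omega|^2,|\omega|)\big),\qquad c_0=O(1).$$
The right side of (14) is linear in $I$, so $c_1=0$. The contour of Step 4 and (17) now give (8). ∎

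## 5. Proof of Theorem 3

The exchange identity will control how the error in (5) varies with $r$, and (8) will control how it varies with $d$. The remaining constant is fixed by $\sum_rx_r=kn$.

From $|\operatorname{erf}x|\le\min(1,2|x|)$ we get
$$\theta_r\ll(T^2+r^*)^{-1/2}.\tag{18}$$
Since $X_{1,t,r}\le k$, formula (5) is trivial for $n=1$. Assume $n\ge2$.

### Preliminary estimates

Write $\langle u\rangle=T^2+u$ and $\kappa=V_t/T\asymp1$. Define
$$f_x(u)=\frac{x}{\sigma\sqrt{2\pi u^3}}\,e^{-x^2/(2\sigma^2u)},\qquad f=f_T,\qquad f(0)=0.$$
Then
$$f(u)\ll T\langle u\rangle^{-3/2},\qquad f'(u)\ll T\langle u\rangle^{-5/2},\qquad \partial_x^2f_x(u)\ll|x|(x^2+u)^{-5/2}.\tag{19}$$

We claim that, for $m,h\ge0$ and $H=h+1$,
$$|w_m(t,h)-V_hf(m)|+|w_m(h,t)-\kappa Hf(m)|\ll H^4T^2\langle m\rangle^{-5/2}.\tag{20}$$
For $m\ge1$ we have $K_m(T,H)=\frac12\int_{T-H}^{T+H}f_x(m)\,dx$. The midpoint rule gives
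$$K_m(T,H)-Hf(m)\ll H^3\sup_{|x-T|\le H}|\partial_x^2f_x(m)|.$$
If $m\ge T^2$, this is $O(H^3(T+H)m^{-5/2})$, and (20) follows from the first bound in (7).

If $m<T^2$, the right side of (20) has order $H^4T^{-3}$. There are three cases.

- If $H>T/2$, then $H^4T^{-3}\gg H$, which bounds every term on the left.
- If $H\le T/2$ and $m\ge1$, the midpoint error is $O(H^3T^{-4})$, and the second bound in (7) is $O(HT^{-3})$.
- If $H\le T/2$ and $m=0$, then $w_0(t,h)=q^{T-H}$ and $w_0(h,t)=0$.

This proves (20).

Put $Z=w_n(t,t)$ and $K=K_n(T,T)=\sigma(1-e^{-2\tau^2})/(2\sqrt{2\pi n})$. Then
$$Z=\kappa K+O(T^3n^{-5/2}),\qquad Z\gg K\asymp\frac{T^2}{\sqrt n\,\langle n\rangle}.\tag{21}$$
The first statement is (7). It implies $Z\gg K$ when $T\le\sqrt n$ and $n$ is large. For $T>\sqrt n$, use that $Z$ is nondecreasing in $t$. For bounded $n$, use $Z\ge\rho^n$.

The substitution $\xi=(2u-n)/\sqrt{u(n-u)}$ gives
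$$f(u)f(n-u)\,du=\frac{\tau^2e^{-2\tau^2}}{\pi n}\,e^{-\tau^2\xi^2/2}\,d\xi,$$
and therefore
$$\theta_r=\frac1K\int_{n/2}^rf(u)f(n-u)\,du.\tag{22}$$

Finally, define
$$\psi_r(d)=Zq^{-d}\,\mathbb P(X_{n,t,r}\ge d),\qquad \eta_r(d)=\psi_r(d)/Z-1-d\theta_r.$$
Then $\eta_r(0)=0$, and we must show that $\eta_r(d)\ll d^6\varepsilon_r$.

### Step 1: dependence on $r$

By Theorem 2,
$$\psi_r(d)-\psi_{r-1}(d)=(1-q)\sum_{j=0}^{k-1}w_{r-1}(t,d-k+j)\,w_{n-r}(j,t).\tag{23}$$
By (11), the generating function in $d$ of $(1-q)\sum_{j=0}^{k-1}(j+1)V_{d-k+j}$ is $z/(1-z)^2$. So this sum equals $d$.

Insert (20) into (23). The main term is $d\kappa f(r-1)f(n-r)$. By (19) and (22), we obtain
$$\psi_r(d)-\psi_{r-1}(d)=d\kappa K(\theta_r-\theta_{r-1})+O\big(d^4T^3\langle r^*\rangle^{-5/2}\langle n\rangle^{-3/2}\big).$$
After division by $Z\gg T^2\langle n\rangle^{-3/2}$, the error is $O(d^4T\langle r^*\rangle^{-5/2})$.

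Next we replace $\kappa K/Z$ by $1$. For $u\in[n/2,n]$ we have $f(u)\ll Tn^{-3/2}e^{-cT^2/n}$. Hence (19), (21) and (22) give
$$\frac{\kappa K}Z-1\ll\frac{T\langle n\rangle}{n^2},\qquad \theta_r-\theta_{r-1}\ll\langle r^*\rangle^{-3/2}\,\frac{\langle n\rangle}n\,e^{-cT^2/n}.$$
Since $(\langle n\rangle/n)^3e^{-cT^2/n}\ll1$, the product of these bounds is $O(T\langle r^*\rangle^{-3/2}/\langle n\rangle)$. It follows that
$$\eta_r(d)-\eta_{r-1}(d)\ll d^4T\langle r^*\rangle^{-5/2}.$$
Summing between $r$ and $r_0=\lfloor n/2\rfloor$ gives
$$\eta_r(d)=\eta_{r_0}(d)+O\big(d^4T\langle r^*\rangle^{-3/2}\big).\tag{24}$$

### Step 2: dependence on $d$

Cut a path just before its $r_0$-th up-step, and again after the $d$ down-steps that follow that up-step. This gives
$$\psi_{r_0}(d)=(1-q)\sum_{h\ge0}w_{r_0-1}(t,h)\,w_{n-r_0}(h+k-d,t)\qquad(d\ge0).\tag{25}$$

The total weight $(1-q)\sum_hw_{r_0-1}(t,h)$ is the probability that the walk from $t$ makes at least $r_0$ up-steps before reaching $-1$. The walk is centred, so it reaches $-1$ almost surely. By (19) and (20), this weight is therefore
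$$q\sum_{m\ge r_0}w_m(t,0)\ll T\langle n\rangle^{-1/2}.$$

Take the second difference of (25) centred at $d\ge1$. Terms with $h+k-d\ge0$ are bounded by (8), and terms with $h+k-d\le-2$ vanish. The remaining term is $(1-q)w_{r_0-1}(t,d-k-1)\,w_{n-r_0}(0,t)$, which is bounded by (19) and (20). Hence
$$\psi_{r_0}(d+1)-2\psi_{r_0}(d)+\psi_{r_0}(d-1)\ll\frac{T\min(T,\sqrt n)}{\langle n\rangle^{1/2}n^2}+\frac{d^4T^2}{\langle n\rangle^3}\ll\frac{d^4Z}n.$$
Summing twice gives $\eta_{r_0}(d)=d\,\eta_{r_0}(1)+O(d^6/n)$. Together with (24), this yields
$$\eta_r(d)=d\,\eta_{r_0}(1)+O(d^6\varepsilon_r).\tag{26}$$

### Step 3: the remaining constant

We have $\sum_rX_{n,t,r}=kn$ and $\sum_{d\ge1}q^d=k$. Also $\sum_r\theta_r=0$, by antisymmetry under $r\mapsto n-r$. Therefore
$$\sum_{r=0}^n\sum_{d\ge1}q^d\eta_r(d)=kn-k(n+1)=-k.$$
Since $\sum_{d\ge1}dq^d=\sigma^2$ and $\sum_r\varepsilon_r\ll1$, (26) shows that the left side is $(n+1)\sigma^2\eta_{r_0}(1)+O(1)$. Thus $\eta_{r_0}(1)\ll1/n$, and (26) proves (5).

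The mean and variance follow by summing (5) against $1$ and $2d-1$, using $\sum_{d\ge1}(2d-1)dq^d=(4k+1)\sigma^2$. Taking differences in (5) gives, for $d\ge0$,
$$\mathbb P(X_{n,t,r}=d)=\mathbb P(G=d)\big(1+(d-k)\theta_r+O((d+1)^6\varepsilon_r)\big).$$
The total variation formula follows because $\frac12\mathbb E|G-k|=\sum_{d>k}q^d=kq^k$. ∎

## 6. Proof of Theorem 4

(a) For fixed $i,j\ge0$, (7) gives
$$w_m(i,j)\sim\frac{(i+1)V_j}{\sigma\sqrt{2\pi}\,m^{3/2}}\qquad(m\to\infty).$$
The factor $i+1$ is the harmonic function familiar from walks conditioned to stay nonnegative [2].

We have $\psi_0(d)=w_n(t-d,t)$. Deleting the last $d$ down-steps gives $\psi_n(d)=w_n(t,t+d)$. Apply (23) $r$ times from either end, divide by $Z$, and let $n\to\infty$. This gives the two formulas.

By (5) and (18), $\mathbb P(X_{n,t,r}\ge d)\ll d^6q^d$ uniformly. So the limits are probability distributions, and all moments converge.

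(b) Suppose $t+r^*\to\infty$. Then $\theta_r\to0$ and $\varepsilon_r\to0$, so $X_{n,t,r}\to G$ by (5). For distinct positions $r_1<\dots<r_l$ of this kind, Theorem 5(a) then gives
$$\mathbb P(X_{n,t,r_1}\ge d_1,\dots,X_{n,t,r_l}\ge d_l)\to q^{d_1+\dots+d_l}.$$
This is asymptotic independence.

Otherwise, along a subsequence, $t$ is constant and either $r$ or $n-r$ is constant. Take $d=1$ in (a). By (5) and (18), both limits there tend to $q$ as their index $r$ tends to infinity.

The first limit is strictly increasing in $r$, because $w_m(t,0)>0$. So it is always less than $q$. The second is nonincreasing in $r$, and strictly decreasing for large $r$, because $w_m(k-1,t)>0$ for large $m$. So it is always greater than $q$. Neither limit law is that of $G$. ∎
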